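\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{proof}
\usepackage[only,llbracket,rrbracket]{stmaryrd}

\newcommand\Cx{\mathbb{C}}
\newcommand\Bool{\mathbb{B}}
\newcommand\Sph{\mathcal{S}_1}
\newcommand\Qb{\mathcal{Q}}
\newcommand\btrue{\mathtt{t\!t}}
\newcommand\bfalse{\mathtt{f\!f}}
\newcommand\dom{\mathrm{dom}}
\newcommand\Span{\mathrm{span}}
\newcommand\sem[1]{\llbracket#1\rrbracket}
\newcommand\scal[2]{\langle#1\mid#2\rangle}
\newcommand\bsub[2]{\langle#1:=#2\rangle}
\newcommand\Lam[2]{\lambda#1\,{.}\,#2}
\newcommand\Inl[1]{\mathtt{inl}(#1)}
\newcommand\Inr[1]{\mathtt{inr}(#1)}
\newcommand\LetP[2]{\mathtt{let}~(x,y)=#1~\mathtt{in}~#2}
\newcommand\Match[1]{\mathtt{match}~#1~
  \{\Inl{x_1}\mapsto\vec s_1\mid\Inr{x_2}\mapsto\vec s_2\}}
\newcommand\evalat{\mathrel{\triangleright}}
\newcommand\eval{\mathrel{{\succ}\mskip-6mu{\succ}}}
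\newcommand\recap[3]{\noindent\textbf{#1~\ref{#2}.} \emph{#3}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Unitarity without Confluence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of D\'iaz-Caro, Guillermo, Miquel
and Valiron that, in their realizability model, the functions from
quantum bits to quantum bits are exactly those representing unitary
operators. We show that evaluation to a value amounts to iterating one
linear map. This replaces the confluence argument behind the original
proof, and handles abstractions and superpositions of abstractions
together.
\end{abstract}

\section{Introduction}

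In a linear-algebraic lambda calculus~\cite{AD17}, programs may be added
and multiplied by complex scalars. A quantum bit is then a combination
of the two Booleans with norm~$1$, and a quantum gate is a program acting
on such combinations. Most programs do not preserve the norm, and one
would like a type to single out those that do.

D\'iaz-Caro, Guillermo, Miquel and Valiron~\cite{DGMV19} obtained such a
type by realizability. Write $\sharp\Bool$ for their type of quantum
bits. Their main result says that a closed abstraction is a value of type
$\sharp\Bool\to\sharp\Bool$ exactly when it represents a unitary operator
on~$\Cx^2$, and likewise for superpositions of abstractions and the type
$\sharp\Bool\Rightarrow\sharp\Bool$
\cite[Theorem~IV.12 and Corollary~IV.13]{DGMV19}.

The linear algebra in this result is elementary. The difficulty is to
attach a well-defined matrix to a program, because evaluation is not
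deterministic: a term $s$ may be split as
$\alpha\cdot s+(1-\alpha)\cdot s$, for any $\alpha\in\Cx$, and only one
of the two parts reduced. The original proof therefore goes through
confluence. It classifies the ways in which two decompositions of a sum
can agree, derives a weak diamond property in six cases, and deduces that
evaluation is confluent. Together with the linearity of evaluation, this
gives a criterion on the images of the two Booleans, from which the
theorem follows. A comparison of the two arrow types then gives the
corollary.

We never compare two reductions. Let $E$ be the linear map that advances
every summand by one step. Since a summand never disappears from a sum in
this calculus, even when its coefficient is~$0$, a short induction shows
that any value reached by evaluation is also reached by a power of~$E$.
The matrix of a program $\vec f$ is then read off the linear map
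$\vec v\mapsto E^n(\vec f\,\vec v)$, for one sufficiently large~$n$.

\subsection{Contributions}

(1) We characterize evaluation to a value by the iteration of~$E$
(Lemma~\ref{l:iter}). This is the only lemma on evaluation sequences that
the main theorem needs.

(2) We deduce the characterization of unitary operators for both arrow
types by a single argument (Theorem~\ref{t:main} and
Corollary~\ref{c:pure}). The calculus, its evaluation relation and the
statements are those of~\cite{DGMV19}, without any restriction on the
bodies of abstractions. No result of that paper is assumed.

\subsection{Related Works}

The closest work is~\cite{DGMV19}, from which we take all the
definitions, as well as the idea of obtaining orthogonality by expanding
the norm of a superposition. The weak vector spaces that it uses come
from~\cite{Val13}. The theorem is carried over to a fixed type system
in~\cite{DM22}. Analogues have been proved for several qubits in the
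language PUNQ~\cite{DHPS23}, and for arbitrary orthonormal bases
in~\cite{DMR25}. These last two calculi erase summands with
coefficient~$0$, and their reduction relations differ from the one
studied here.

Reducing everything at once is an old idea. It underlies Takahashi's
treatment of the lambda calculus~\cite{Tak95} and Vaux's confluence proof
for the algebraic lambda calculus~\cite{Vaux09}, and it appears as
\emph{full lifting} in probabilistic calculi~\cite{FR19}. Its abstract
form is the Z-property of Dehornoy and van Oostrom, which is known to
yield a normalizing strategy~\cite{vO21}. Lemma~\ref{l:iter} is a
statement of this kind; what we add is its direct proof from the absence
of cancellation, and its application to unitarity. In~\cite{DHPS23}
and~\cite{CHPV26}, simultaneous reduction of the summands is taken as the
\emph{definition} of a step. Here we prove that it computes the same
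values as the more liberal relation of~\cite{DGMV19}.

\subsection{Outline}

Section~\ref{s:syntax} recalls the calculus. Section~\ref{s:eval} recalls
its evaluation and proves the iteration lemma. Section~\ref{s:types}
recalls the types and proves the theorem. The appendix checks two
elementary facts about the definitions and proves a corollary on
realizers.

\begin{table*}[t]
\[
\begin{array}{lrcl}
\textbf{Pure values}&v,w&::=&x\mid\Lam x{\vec s}\mid *\mid(v,w)
  \mid\Inl v\mid\Inr v\\[3pt]
\textbf{Pure terms}&s,t&::=&v\mid s\,t\mid t;\vec s\mid\LetP t{\vec s}
  \mid\Match t\\[3pt]
\textbf{Distributions}&\vec s,\vec t&::=&\vec0\mid t\mid\vec s+\vec t
  \mid\alpha\cdot\vec t\qquad(\alpha\in\Cx)
\end{array}
\]
\caption{The grammar of~\cite{DGMV19}}
\label{tab:syntax}
\end{table*}

\begin{table*}[t]
\[
\begin{array}{c}
(\Lam x{\vec t}\,)\,v\evalat\vec t\,[x:=v]\qquad
{*};\vec s\evalat\vec s\qquad
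\LetP{(v,w)}{\vec s}\evalat\vec s\,[x:=v,y:=w]\\[5pt]
\Match{\Inl v}\evalat\vec s_1[x_1:=v]\\[5pt]
\Match{\Inr v}\evalat\vec s_2[x_2:=v]\\[7pt]
\infer{s\,t\evalat s\,\vec r}{t\evalat\vec r}\qquad
\infer{t\,v\evalat\vec r\,v}{t\evalat\vec r}\qquad
\infer{t;\vec s\evalat\vec r;\vec s}{t\evalat\vec r}\qquad
\infer{\LetP t{\vec s}\evalat\LetP{\vec r}{\vec s}}{t\evalat\vec r}\\[5pt]
\infer{\Match t\evalat\Match{\vec r}}{t\evalat\vec r}
\end{array}
\]
\caption{The rules of atomic evaluation}
\label{tab:atomic}
\end{table*}

\section{Syntax of the calculus}
\label{s:syntax}

\subsection{Terms and distributions}

The grammar is given in Table~\ref{tab:syntax}. The Booleans are
$\btrue:=\Inl *$ and $\bfalse:=\Inr *$. Pure terms are identified only up
to renaming of bound variables. At top level, that is, outside pure
terms, distributions are taken modulo the axioms of a \emph{weak vector
space}: addition is associative and commutative with unit~$\vec0$, and
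\begin{gather*}
1\cdot\vec t=\vec t,\qquad
\alpha\cdot(\beta\cdot\vec t\,)=\alpha\beta\cdot\vec t,\\
(\alpha+\beta)\cdot\vec t=\alpha\cdot\vec t+\beta\cdot\vec t,\qquad
\alpha\cdot(\vec s+\vec t\,)=\alpha\cdot\vec s+\alpha\cdot\vec t.
\end{gather*}
The equation $0\cdot t=\vec0$ is not among them.

\begin{fact}[Canonical form]\label{f:canon}
A distribution $\vec t$ can be written as $\sum_i\alpha_i\cdot t_i$ with
distinct pure terms~$t_i$ and possibly zero coefficients, uniquely up to
order. The set $\dom(\vec t\,)$ of these $t_i$ satisfies
$\dom(\vec s+\vec t\,)=\dom(\vec s\,)\cup\dom(\vec t\,)$.\qed
\end{fact}

A \emph{value distribution}, written $\vec v$ or $\vec w$, is a
distribution whose domain consists of pure values. Thus there is
\emph{no cancellation}: if $\vec s+\vec t$ is a value distribution, then
so is~$\vec t$.

\subsection{Linear extensions}

A map is \emph{linear} if it preserves $\vec0$, sums and scalar
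multiples. Any map from pure terms to distributions extends to a linear
map, by replacing each top-level pure term with its image. Indeed, this
replacement turns an instance of an axiom into an instance of the same
axiom.

In this way, application is extended linearly in both arguments, and the
sequence, let and match constructs are extended linearly in the term that
they inspect. Ordinary substitution of a pure value is written $[x:=v]$.
For $\vec v=\sum_j\beta_j\cdot v_j$, one sets
\[
\textstyle\vec t\,\bsub x{\vec v}:=\sum_j\beta_j\cdot\vec t\,[x:=v_j].
\]

\section{Evaluation}
\label{s:eval}

\subsection{Atomic and one step evaluation}

Table~\ref{tab:atomic} defines \emph{atomic evaluation} $s\evalat\vec r$,
from pure terms to distributions. It is a call-by-value strategy with a
fixed order of evaluation.

\begin{fact}[Determinism]\label{f:det}
A pure value has no atomic reduct, and a pure term has at most one.\qed
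\end{fact}

\begin{definition}[Evaluation]
The steps of evaluation are
\[
\alpha\cdot s+\vec r~\succ~\alpha\cdot\vec s\,'+\vec r
\qquad\text{whenever }s\evalat\vec s\,',
\]
where $\alpha\in\Cx$ and the distribution $\vec r$ are arbitrary. The
reflexive and transitive closure of $\succ$ is written~$\eval$. A
\emph{result} of $\vec t$ is a value distribution $\vec w$ such that
$\vec t\eval\vec w$.
\end{definition}

Note that $\alpha$ may be $0$, and that $s$ may also occur in~$\vec r$.

\subsection{Evaluation as iteration}

For a pure term $s$, let $Es$ be its atomic reduct if it has one, and $s$
itself otherwise. Extend $E$ linearly to distributions. By
Fact~\ref{f:det}, the map $E$ is well defined and fixes every value
distribution.

\begin{lemma}[Iteration]\label{l:iter}
A value distribution $\vec w$ is a result of $\vec t$ if and only if
$E^n\vec t=\vec w$ for all sufficiently large~$n$. In particular,
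$\vec t$ has at most one result, and $\vec t$ and $E\vec t$ have the same
results.
\end{lemma}

\begin{proof}
Write $\vec t=\sum_i\alpha_i\cdot t_i$. Replacing a summand
$\alpha_i\cdot t_i$ by $\alpha_i\cdot Et_i$ either is a step or changes
nothing. Doing so for each $i$ in turn gives $\vec t\eval E\vec t$.
Hence $\vec t\eval E^n\vec t$ for all~$n$, which proves sufficiency.

For necessity, one exponent $n$ is enough, since $E$ fixes~$\vec w$. We
use induction on the number of steps in $\vec t\eval\vec w$. If there are
none, take $n=0$. Otherwise the first step has the form
$\vec t=\alpha\cdot s+\vec r\succ\alpha\cdot Es+\vec r$, and the
induction hypothesis gives an $n$ such that
\[
\vec w=\alpha\cdot E^{n+1}s+E^n\vec r.
\]
As there is no cancellation, $E^n\vec r$ is a value distribution. So
$E^n\vec r=E^{n+1}\vec r$, and therefore $\vec w=E^{n+1}\vec t$.
\end{proof}

\begin{remark}
The absence of cancellation is essential. Consider the term
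$Y:=(\Lam x{\btrue+xx})(\Lam x{\btrue+xx})$
of~\cite[Section~III]{DGMV19}, for which $Y\evalat\btrue+Y$. If
$0\cdot Y$ were equal to $\vec0$, then $\vec0=Y+(-1)\cdot Y$ would have
both $\vec0$ and $\btrue$ as results.
\end{remark}

\section{The semantic types}
\label{s:types}

\subsection{Types in the unit sphere}

The norm of a closed value distribution with canonical form
$\sum_i\alpha_i\cdot v_i$ is $(\sum_i|\alpha_i|^2)^{1/2}$, and $\Sph$ is
the set of those of norm~$1$. A type $A$ denotes a set
$\sem A\subseteq\Sph$, whose elements are the \emph{values of type~$A$}.
A closed distribution $\vec t$ \emph{realizes}~$A$, written
$\vec t\Vdash A$, if it has a result in~$\sem A$. We need the following
clauses of~\cite{DGMV19}.
\begin{itemize}
\item $\sem\Bool=\{\btrue,\bfalse\}$ and
  $\sem{\sharp A}=\Span(\sem A)\cap\Sph$, where $\Span$ denotes the set
  of finite linear combinations.
\item $\sem{A\to B}$ consists of the closed abstractions $\Lam x{\vec t}$
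  such that $\vec t\,\bsub x{\vec v}\Vdash B$ for all $\vec v\in\sem A$.
\item $\sem{A\Rightarrow B}$ consists of the distributions
  $\sum_i\alpha_i\cdot\Lam x{\vec t_i}$ in $\Sph$ such that
  $\sum_i\alpha_i\cdot\vec t_i\bsub x{\vec v}\Vdash B$ for all
  $\vec v\in\sem A$.
\end{itemize}

\subsection{Representation of unitary operators}

Let $\Qb:=\Span(\{\btrue,\bfalse\})$, so that
$\sem{\sharp\Bool}=\Qb\cap\Sph$. Let $\pi:\Qb\to\Cx^2$ return the
coefficients of $\btrue$ and $\bfalse$, an absent Boolean counting
as~$0$. This map is linear, surjective and norm-preserving. The inner
product of $\Cx^2$ is conjugate-linear in its first argument, and an
operator on $\Cx^2$ is \emph{unitary} if it preserves this product.

\begin{definition}
A closed distribution $\vec f$ \emph{represents} $F:\Cx^2\to\Cx^2$ if,
for every $\vec v\in\Qb$, the application $\vec f\,\vec v$ has a result
$\vec w\in\Qb$ with $\pi\vec w=F(\pi\vec v)$.
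\end{definition}

\begin{theorem}[Values of type $\sharp\Bool\Rightarrow\sharp\Bool$]
\label{t:main}
Let $\vec f=\sum_i\alpha_i\cdot\Lam x{\vec t_i}$ belong to $\Sph$. Then
$\vec f\in\sem{\sharp\Bool\Rightarrow\sharp\Bool}$ if and only if
$\vec f$ represents a unitary operator on~$\Cx^2$.
\end{theorem}

\begin{proof}
For $\vec v\in\Qb$, every summand of $\vec f\,\vec v$ is a $\beta$-redex,
so $E(\vec f\,\vec v)=\sum_i\alpha_i\cdot\vec t_i\bsub x{\vec v}$. By
Lemma~\ref{l:iter}, membership of $\vec f$ in the type therefore means
that
\begin{equation}\label{e:sphere}
\vec f\,\vec v\text{ has a result in }\Qb\cap\Sph
\text{ for all }\vec v\in\Qb\cap\Sph.
\end{equation}
If $\vec f$ represents a unitary operator $F$, then \eqref{e:sphere}
holds, because $\pi$ and $F$ preserve norms.

Conversely, assume \eqref{e:sphere}. By Lemma~\ref{l:iter}, there is an
$n$ such that the linear map
\[
T\vec v:=E^n(\vec f\,\vec v)
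\]
sends both $\btrue$ and $\bfalse$ into~$\Qb$. Let $F$ be the matrix with
columns $a:=\pi(T\btrue)$ and $b:=\pi(T\bfalse)$. By linearity, every
$\vec v\in\Qb$ satisfies $T\vec v\in\Qb$ and
$\pi(T\vec v)=F(\pi\vec v)$. By the lemma again, $T\vec v$ is the unique
result of $\vec f\,\vec v$. So $\vec f$ represents~$F$, and
\eqref{e:sphere} says that $F$ maps unit vectors to unit vectors.

Being linear, $F$ preserves all norms. Thus $\|a\|=\|b\|=1$ and, putting
$c:=\scal ab$,
\[
1+|c|^2=\|F(c,1)\|^2=\|ca+b\|^2=1+3|c|^2.
\]
Hence $c=0$. The columns of $F$ are orthonormal, so $F$ is unitary.
\end{proof}

\begin{corollary}[Values of type $\sharp\Bool\to\sharp\Bool$]
\label{c:pure}
A closed abstraction belongs to $\sem{\sharp\Bool\to\sharp\Bool}$ if and
only if it represents a unitary operator on~$\Cx^2$.
\end{corollary}

\begin{proof}
A single closed abstraction has norm $1$, and for it the clauses defining
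the two arrows coincide.
\end{proof}

Theorem~\ref{t:main} and Corollary~\ref{c:pure} are, respectively,
Corollary~IV.13 and Theorem~IV.12 of~\cite{DGMV19}. The consequence for
unevaluated programs, drawn in the conclusion of that paper, follows too.

\begin{corollary}[Realizers]\label{c:real}
Every realizer of $\sharp\Bool\to\sharp\Bool$ or of
$\sharp\Bool\Rightarrow\sharp\Bool$ represents a unitary operator.\qed
\end{corollary}

\begin{remark}
The proof of Theorem~\ref{t:main} is not specific to dimension~$2$.
Suppose that $\sem A$ and $\sem B$ consist of $p$ and $q$ pure values,
with $p,q\ge1$. Choose $n$ for the $p$ inputs at once, and test $F$ on
$ce_j+e_k$ for $j\ne k$, where $(e_j)$ is the standard basis and
$c=\scal{Fe_j}{Fe_k}$. The same argument shows that a distribution of
abstractions in $\Sph$ belongs to $\sem{\sharp A\Rightarrow\sharp B}$
exactly when it represents a linear isometry $\Cx^p\to\Cx^q$.
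\end{remark}

\section{Conclusions}

The characterization of unitary operators rests on two properties of the
calculus: atomic evaluation is deterministic, and summands do not cancel.
The first defines the linear map~$E$. The second shows that the powers of
$E$ compute every result. Neither a diamond property nor confluence is
needed, and the remaining step is that a norm-preserving matrix is
unitary.

\appendix

\subsection{Proofs related to Section~\ref{s:syntax}}

\recap{Fact}{f:canon}{Canonical forms exist and are unique up to order,
and the domain of a sum is the union of the domains.}

\begin{proof}
To obtain a canonical form, distribute the scalars and collect equal
terms. Multiples of $\vec0$ disappear, since
$0\cdot\vec0=0\cdot\vec0+1\cdot\vec0=\vec0$ and hence
$\alpha\cdot\vec0=\alpha\cdot(0\cdot\vec0)=0\cdot\vec0=\vec0$. The two
sides of each axiom contain the same top-level pure terms, with the same
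total coefficients. This gives uniqueness. It also shows that the domain
is the set of top-level pure terms in any expression of the distribution,
whence the formula for sums.
\end{proof}

\subsection{Proofs related to Section~\ref{s:eval}}

\recap{Fact}{f:det}{A pure value has no atomic reduct, and a pure term
has at most one.}

\begin{proof}
No rule of Table~\ref{tab:atomic} has a value on the left of its
conclusion. For an application $s\,t$, the only possible rule is
therefore the one reducing $t$ if $t$ is not a value, the one reducing
$s$ if $t$ is a value and $s$ is not, and the $\beta$-rule if both are
values. For a sequence, let or match, only the rule with a premise can
apply if the inspected term is not a value, and at most one axiom applies
if it is. Uniqueness follows by induction on the term.
\end{proof}

\subsection{Proofs related to Section~\ref{s:types}}

\recap{Corollary}{c:real}{Every realizer of $\sharp\Bool\to\sharp\Bool$
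or of $\sharp\Bool\Rightarrow\sharp\Bool$ represents a unitary operator.}

\begin{proof}
Such a realizer $\vec t$ evaluates to a value $\vec f$ of the same type,
which represents a unitary operator. It suffices to check that
$\vec t\,\vec v\eval\vec f\,\vec v$ for each
$\vec v=\sum_j\beta_j\cdot v_j$ in~$\Qb$, and we do so one step at a
time. If $s\evalat\vec s\,'$, then $s\,v_j\evalat\vec s\,'v_j$ for
all~$j$. Reducing these summands in turn gives
\[
\textstyle(\alpha\cdot s+\vec r\,)\,\vec v
=\sum_j\alpha\beta_j\cdot s\,v_j+\vec r\,\vec v
~\eval~(\alpha\cdot\vec s\,'+\vec r\,)\,\vec v.\qedhere
\]
\end{proof}

\end{document}
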